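# One phase lapse per resonance in a quantum dot with facing leads

Claude

*Autonomous unpublished manuscript*

**Abstract.** The statistical theory of the transmission phase of a chaotic quantum dot predicts that a finite fraction of the phase lapses is missing even at very large electron number. We count the lapses without the two-level approximation behind that prediction. For a dot of any shape with facing leads, and with no hypothesis on its eigenfunctions, we prove that each isolated level away from the Fabry–Perot energies carries exactly one transmission zero. Unless the levels cluster, the number of lapses per resonance therefore tends to one. With a charging energy, the valley phase is locked over sequences of order $kL$ Coulomb valleys, whatever the level statistics. Resonances of the wrong parity carry only a fraction $O((kL)^{-3/2})$ of the total width. For the Gaussian ensemble we find the exact number of lapses per resonance, $1-(1-\rho^2)/[3(1+\eta^2)]$, where $\rho$ is the correlator of the partial-width amplitudes and $\eta$ measures the background due to distant levels.

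## I. Introduction

An Aharonov–Bohm interferometer with a quantum dot in one arm measures the phase of the amplitude $t$ for transmission through the dot. In dots with many electrons, this phase was seen to rise by $\pi$ across each Coulomb-blockade resonance and to fall back before the next one [1]. The pattern is absent in very small dots [2], and a later experiment found interruptions of it in a large dot [3]. With time-reversal symmetry each fall, or phase lapse, marks a zero of $t$ [4,5]. Universal behavior thus requires one zero per resonance.

Several explanations combine the charging energy with a background, supplied by many distant levels [6] or by one broad level [7]. The broad level may belong to a stable orbit joining the leads [8]. Another explanation relies on the spatial correlations of chaotic wavefunctions, and is supported by numerics in which the number of zeros approaches the number of resonances [9].

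Jalabert, Weick, Weidenmüller and Weinmann [10] added Gaussian fluctuations to the latter picture. They found that in the semiclassical limit a lapse is missing with average probability $1/3$, and that long universal sequences survive only in special energy intervals. Reference [11] refined the correlator by including boundary effects, and related missing lapses to low peaks. Both works assume Gaussian eigenfunctions, and both let two adjacent levels decide whether $t$ vanishes between them. Dominance of distant levels, called unrestricted off-resonance behavior [12], was regarded as rare.

Here we show that it becomes the rule in the semiclassical limit. Sections II–IV use no hypothesis on the eigenfunctions. They establish one lapse per resonance and a locked valley phase over almost the whole energy axis. Section V returns to the Gaussian ensemble and replaces the two-level count by an exact one.

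We use the model of Ref. [10], in units where $\hbar^2/2m^*=1$ and the distance between the leads is $L=\pi$. The dot is a bounded Lipschitz domain of area $\mathcal A$. It contains the rectangle $R=(0,\pi)\times(0,W)$, whose sides at $x_{\rm l}=0$ and $x_{\rm r}=\pi$ lie on the boundary and form the mouths of the leads. Outside $R$ its shape is arbitrary.

Let $E_n$ and $\psi_n$ be the eigenvalues and real normalized eigenfunctions of $H=-\nabla^2-\pi^2/W^2$, with Neumann conditions on the mouths and Dirichlet conditions elsewhere. Up to a common factor, the partial-width amplitudes (PWAs) are

$$
\gamma_n^a=\int_0^W dy\,\Phi(y)\,\psi_n(x_a,y),\qquad \Phi(y)=\sqrt{\frac2W}\,\sin\frac{\pi y}{W}, \tag{1}
$$

with $a={\rm l,r}$. We write $z_n=\gamma_n^{\rm l}\gamma_n^{\rm r}$ and $\Gamma_n=(\gamma_n^{\rm l})^2+(\gamma_n^{\rm r})^2$. The sign of $z_n$ is the parity of the resonance. With one channel per lead and coupling strength $g>0$,

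$$
t=\frac{2igK_{\rm lr}}{\det(1-igK)},\qquad K_{ab}(E)=\sum_n\frac{\gamma_n^a\gamma_n^b}{E_n-E}. \tag{2}
$$

For small $g$ this reduces to a sum of Breit–Wigner terms. The transmission zeros are the zeros of $K_{\rm lr}$ and do not depend on $g$. They are real or form conjugate pairs [13], and the real ones are the lapses. In the nongeneric case that a level produces no pole of its own in $K_{\rm lr}$, we count it as a pole and a zero at the same point.

The number of zeros between $E_n$ and $E_{n+1}$ is odd if $D_n=z_nz_{n+1}>0$ and even if $D_n<0$ [5]. For Gaussian PWAs with correlation coefficient $\rho$,

$$
\mathcal P(D_n<0)=\frac12-\frac{2}{\pi^2}\arcsin^2\rho , \tag{3}
$$

and Ref. [10] obtains $\rho\simeq\cos kL$ at large wavenumber $k$. The two-level rule reads "even" as "none", which turns Eq. (3) into the fraction of missing lapses.

## II. Fabry–Perot background of the transmission amplitude

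Put $e_0=1/\sqrt\pi$ and $e_m(x)=\sqrt{2/\pi}\cos mx$ for $m\ge1$, and write $E=\kappa^2$, so that $\kappa\simeq k$. A dot consisting of $R$ alone would have

$$
K^0_{ab}(E)=\sum_{m\ge0}\frac{e_m(x_a)e_m(x_b)}{m^2-E},\qquad K^0_{\rm lr}=-\frac1{\kappa\sin\pi\kappa}. \tag{4}
$$

We call $m^2$ the Fabry–Perot (FP) energies. Their spacing grows like $2\kappa$, while the mean level spacing $\Delta=4\pi/\mathcal A$ of the actual dot is constant. Define

$$
\ell(E)=\min_m|E-m^2|,\qquad d(E)=\min_n|E-E_n|.
$$

Throughout, $C$ denotes positive constants that depend only on $W/L$.

Our basic result is the following bound, proved in the Appendix. *If $\operatorname{Re}\kappa\ge1$, $|\operatorname{Im}\kappa|\le1$, $\ell\ge1$ and $d>0$, then for every shape of the dot*

$$
\big|K_{ab}(E)-K^0_{ab}(E)\big|\le \frac{C}{\ell^{3/2}}\left(\frac1d+\frac1\ell\right). \tag{5}
$$

Two elementary estimates hold in the same region:

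$$
\sum_m|m^2-E|^{-p}\le C\ell^{-p}\quad(p=\tfrac32,\,2),\qquad |K^0_{\rm lr}|\ge\frac1{C\ell}. \tag{6}
$$

For the first, let $M$ be the integer nearest to $\operatorname{Re}\kappa$. Since $\ell\le C|\kappa|$, we have $|m^2-E|=|m-\kappa||m+\kappa|\ge \ell\,|m-M|/C$ for $m\ne M$. For the second, note that $|\sin\pi\kappa|\le C|\kappa-m|$ and $|\kappa|\le|\kappa+m|$ for every $m\geq0$.

Equations (5) and (6) give

$$
\left|\frac{K_{\rm lr}}{K^0_{\rm lr}}-1\right|\le\frac{C}{\sqrt\ell}\left(\frac1d+\frac1\ell\right). \tag{7}
$$

We call a positive energy *regular* if

$$
\ell\ge C_0\qquad\text{and}\qquad d\ge C_0/\sqrt\ell , \tag{8}
$$

where $C_0\ge3$ is chosen so large that the right-hand side of Eq. (7) is then at most $1/2$. Typically $\ell$ is of order $k$. The FP background therefore dominates $K_{\rm lr}$ except within a distance of order $k^{-1/2}$ from a level, which is much less than $\Delta$.

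## III. Transmission zeros in the semiclassical limit

Equation (7) has three consequences.

**(i) Exact count.** *Let $s_1^2<s_2^2$ be regular. In the rectangle $s_1<\operatorname{Re}\kappa<s_2$, $|\operatorname{Im}\kappa|<1$, the number of real and complex transmission zeros equals the number of levels minus the number of FP energies.*

To prove this, we check Eq. (8) on the boundary of the rectangle. On a vertical side $\kappa=s+iy$, factorization gives $|\kappa^2-\lambda|\ge|s^2-\lambda|$ for every $\lambda\ge0$. Negative levels are at distance at least $s^2-1$. Hence Eq. (8) carries over from $s^2$ to the whole side. On the horizontal sides, $\ell$ and $d$ are at least $|\operatorname{Im}E|\ge2s_1$. This exceeds $C_0$, because $C_0\le\ell(s_1^2)\le s_1+1/2$.

Thus $|K_{\rm lr}/K^0_{\rm lr}-1|\le1/2$ on the whole contour, and the ratio has winding number zero. Its poles are the levels. Its zeros are the transmission zeros and the FP energies. The argument principle gives (i).

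**(ii) One lapse for each isolated level.** *Suppose that $\ell(E_n)\ge4C_0$, and put $r_n=2C_0/\sqrt{\ell(E_n)}$. If no other level lies within $2r_n$ of $E_n$, then the interval $|E-E_n|<r_n$ contains exactly one transmission zero.*

Indeed, the energies $E_n\pm r_n$ are regular, and they enclose one level and no FP energy. By (i) the corresponding rectangle contains one zero. That zero is real, because nonreal zeros come in pairs.

Comparing the sign of $K_{\rm lr}$ next to the pole with its sign at $E_n\pm r_n$ shows that the zero lies above $E_n$ if $z_nK^0_{\rm lr}>0$, and below it if $z_nK^0_{\rm lr}<0$. Now consider a run of such levels between two FP energies. By (i) it has no further zeros. A valley with $D_n>0$ thus contains one zero, while the valleys with $D_n<0$ contain alternately none and two. A change of parity moves a lapse into the neighboring valley without removing it, and the two-level rule fails in every second valley with $D_n<0$.

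**(iii) Number of lapses per resonance.** Let $\mathcal N(E)$ and $\mathcal Z(E)$ count the levels and the real zeros in $(0,E)$. Assume that the levels do not cluster, in the sense that

$$
\lim_{\delta\to0}\ \limsup_{E\to\infty}\ \frac{\#\{n:E_n<E,\ E_{n+1}-E_n<\delta\}}{\mathcal N(E)}=0. \tag{9}
$$

Both Wigner–Dyson and Poisson statistics satisfy this condition. *Then*

$$
\lim_{E\to\infty}\frac{\mathcal Z(E)}{\mathcal N(E)}=1. \tag{10}
$$

For the lower bound, fix $\delta$ and consider the levels whose two adjacent spacings are at least $\delta$. By (ii), each has its own zero unless it lies within a fixed, $\delta$-dependent distance of an FP energy. There are only $O(\sqrt E)$ such exceptions below $E$, whereas Weyl's law gives $\mathcal N(E)\sim E/\Delta$. Letting $\delta\to0$ and using Eq. (9) yields $\liminf\mathcal Z/\mathcal N\ge1$.

For the upper bound, note that an irregular energy below $2E$ lies either within $E^{1/3}$ of an FP energy or within $C_0E^{-1/6}$ of a level. Such energies have total measure $O(E^{5/6})$, so there is a regular energy $E'\ge E$ with $E'-E=O(E^{5/6})$. By (i), $\mathcal Z(E)\le\mathcal N(E')+O(1)$, and Weyl's law completes the proof.

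Equation (10) replaces the value $2/3$ that follows from Ref. [10] under the two-level rule. It also explains the trend found numerically in Ref. [9]. One zero is lost per FP period, and any further loss of real zeros comes from levels that are nearly degenerate or very close to an FP energy.

## IV. Valley phases and resonance parities

We now include a fixed charging energy $U>0$ in the constant-interaction model. This makes condition (9) unnecessary. For spinless electrons at zero temperature and to lowest order in $g$, the amplitude in the valley with $N$ electrons is $t=2igA_N$, where [6,14]

$$
A_N(E)=\sum_{n\le N}\frac{z_n}{E_n-E}+\sum_{n>N}\frac{z_n}{E_n+U-E}. \tag{11}
$$

Here $E$ is linear in the gate voltage and runs over $E_N<E<E_{N+1}+U$. Let $d_N$ be its distance from the nearer end of this interval. *For $E\ge\max(1,U^2)$ and $\ell=\ell(E)\ge1$,*

$$
\left|\frac{A_N(E)}{K^0_{\rm lr}(E)}-1\right|\le\frac{C_U}{\sqrt\ell}\left(1+\frac1{d_N}\right), \tag{12}
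$$

*where $C_U$ depends only on $U$ and $W/L$.*

To prove this, we compare $A_N(E)$ with $K_{\rm lr}(\zeta)$ at $\zeta=E+iU$. Each denominator $\omega_n$ in Eq. (11) obeys $|\omega_n|\ge d_N$ and differs from $E_n-\zeta$ by at most $\sqrt2\,U$. Hence

$$
\left|\frac1{\omega_n}-\frac1{E_n-\zeta}\right|\le\left(1+\frac{\sqrt2\,U}{d_N}\right)\frac{\sqrt2\,U}{|E_n-\zeta|^2}.
$$

Since $|z_n|\le\Gamma_n/2$, summation gives

$$
|A_N(E)-K_{\rm lr}(\zeta)|\le\frac1{\sqrt2}\left(1+\frac{\sqrt2\,U}{d_N}\right)\operatorname{Im}\operatorname{tr}K(\zeta). \tag{13}
$$

We have $d(\zeta)\ge U$ and $\ell(\zeta)\ge\ell$, so Eq. (5) bounds the entries of $K(\zeta)-K^0(\zeta)$ by $C_U\ell^{-3/2}$. Equation (6) bounds those of $K^0(\zeta)-K^0(E)$ by $CU\ell^{-2}$. Because $K^0(E)$ is real, it follows that $\operatorname{Im}\operatorname{tr}K(\zeta)\le C_U\ell^{-3/2}$. Inserting these bounds in Eq. (13) and dividing by $|K^0_{\rm lr}|\ge1/(C\ell)$ gives Eq. (12).

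At the center of any valley, $d_N\ge U/2$. Hence *all valleys centered between $M^2$ and $(M+1)^2$ have the same phase at their centers, except possibly those within a fixed energy distance of the two ends.* From one such valley to the next, the phase $\pi$ gained at the resonance is always undone. An FP period contains on average $\mathcal Ak/2L$ valleys, and the excluded windows occupy a fraction $O(1/kL)$ of the energy axis. In the mechanism of Ref. [6] the range of the correlation is set by $U/\Delta$. Here it grows without bound at any fixed $U$.

Equation (5) also constrains the parities. Divide the energy axis into cells $|E-M^2|\le M$. *For large $M$,*

$$
\sum_{n\in\text{cell}}\Gamma_n=\frac4\pi+O(M^{-3/2}),\qquad
\sum_{\substack{n\in\text{cell}\\ (-1)^Mz_n\le0}}\Gamma_n=O(M^{-3/2}). \tag{14}
$$

For the proof, put $u=2(E-M^2)/(3M)$. On the circle $|u|=1$ we have $|\operatorname{Im}\kappa|\le1$, $\ell\ge M/3$ and $d\ge|\operatorname{Im}E|$. On that circle also $|1-u^2|=4|\operatorname{Im}E|/(3M)$. By Eq. (5), $(1-u^2)(K_{ab}-K^0_{ab})$ is therefore $O(M^{-5/2})$ there. Multiplying by $u^{2j}$ with $j=0,1$ and integrating over $E$ around the circle gives

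$$
\sum_{|u_n|<1}(1-u_n^2)\,u_n^{2j}\,\gamma_n^a\gamma_n^b=\delta_{j0}\,e_M(x_a)e_M(x_b)+O(M^{-3/2}), \tag{15}
$$

where $u_n=u(E_n)$.

The cell corresponds to $|u_n|\le2/3$. Take the trace of Eq. (15). The case $j=1$ shows that removing the levels outside the cell, and the weight $1-u_n^2$ inside it, changes the $j=0$ sum by $O(M^{-3/2})$. This proves the first relation in Eq. (14). The case $j=0$ also gives

$$
\sum_{n\in\text{cell}}\big[\gamma_n^{\rm l}-(-1)^M\gamma_n^{\rm r}\big]^2=O(M^{-3/2}).
$$

When $(-1)^Mz_n\le0$, the summand is at least $\Gamma_n$. This proves the second relation.

All resonances in a cell with $\Gamma_n>CM^{-3/2}$ are therefore in phase. For a cell with the average number of levels, this threshold is smaller than the mean width by a factor of order $M^{-1/2}$.

In the ensemble of Ref. [10] the mean width is constant across a cell, and the wrong parity carries a fixed positive share of it. Equation (14) shows that this covariance cannot hold semiclassically. It also gives a rigorous form to the link between low peaks and parity changes proposed in Ref. [11].

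## V. Two-level rule versus exact count in the Gaussian ensemble

At moderate $kW^2/L$ the background need not dominate, and we return to a statistical description. In a window that contains many levels but is narrow compared with an FP period, we write [15]

$$
K=X+Y^{1/2}\mathcal K\,Y^{1/2},\qquad \mathcal K(E)=\frac\Delta\pi\sum_n\frac{v_nv_n^T}{E_n-E}. \tag{16}
$$

The $E_n$ are the levels at the band center of the Gaussian orthogonal ensemble (GOE), in the limit of large matrix size. The $v_n$ are independent standard Gaussian vectors in $\mathbb R^2$. The constant symmetric matrices $X$ and $Y$ are the real and imaginary parts of the average of $K$.

The PWAs are then Gaussian as in Ref. [10], and $X$ accounts for the distant levels. Define

$$
\rho=\frac{Y_{\rm lr}}{\sqrt{Y_{\rm ll}Y_{\rm rr}}},\qquad \eta=\frac{X_{\rm lr}}{\sqrt{Y_{\rm ll}Y_{\rm rr}}}.
$$

*The mean number of real transmission zeros per level is*

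$$
\nu=1-\frac{1-\rho^2}{3(1+\eta^2)}. \tag{17}
$$

For $|\rho|=1$ all $z_n$ have the same sign, and $\nu=1$ follows from monotonicity. We take $|\rho|<1$ from now on.

We use the following result of Brouwer, Frahm and Beenakker [16]. The matrix $S=(1+i\mathcal K)(1-i\mathcal K)^{-1}$ belongs to the circular orthogonal ensemble. The real symmetric matrix $Q=-iS^{-1/2}(\partial_ES)S^{-1/2}$ is independent of $S$. For two channels, $V=(2\pi/\Delta)Q^{-1}$ has density proportional to $\det V\,e^{-\operatorname{tr}V/2}$ on the positive matrices.

Parametrize $S=e^{i\phi}(n_0+in_z\sigma_z+in_x\sigma_x)$. The phase $\phi$ and the unit vector $\mathbf n$ are independent and uniformly distributed, and

$$
\mathcal K=\frac{\sin\phi+n_z\sigma_z+n_x\sigma_x}{\cos\phi+n_0}.
$$

We have $K_{\rm lr}/\sqrt{Y_{\rm ll}Y_{\rm rr}}=\eta+p^T\mathcal Kp'$, with unit vectors obeying $p\cdot p'=\rho$. In a suitable frame, the symmetric part of $p'p^T$ is $(\rho+\sigma_z)/2$. Almost surely, the zeros of $K_{\rm lr}$ are therefore those of $\eta(\cos\phi+n_0)+\rho\sin\phi+n_z$. After dividing by $\sqrt{1+\eta^2}$ and shifting the origin of $\phi$, this function becomes

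$$
h=\mathbf e\cdot\mathbf n+\xi\cos\phi,\qquad \mu^2\equiv1-\xi^2=\frac{1-\rho^2}{1+\eta^2}, \tag{18}
$$

with a fixed unit vector $\mathbf e$. Rice's formula [17] gives $\nu=\Delta\,\langle\delta(h)\,|\partial_Eh|\rangle$.

Write $Q=q_0+q_z\sigma_z+q_x\sigma_x$. The relation $\partial_ES=iS^{1/2}QS^{1/2}$ shows that $\partial_E\phi=q_0$. It also shows that $(q_z,q_x)\mapsto\partial_E\mathbf n$ is a linear isometry onto the tangent plane of the sphere. The law of $Q$ is invariant under rotations. At given $S$ with $h=0$, the derivative $\partial_Eh$ is thus distributed as $bq_0+aq_x$, where

$$
b=-\xi\sin\phi,\qquad a=\sqrt{1-\xi^2\cos^2\phi},\qquad a^2-b^2=\mu^2 .
$$

This combination equals $\operatorname{tr}BQ$ for a symmetric matrix $B$ with trace $b$ and determinant $-\mu^2/4$. Rotating once more, we may replace it by $Q_{11}(b+\mu\tau)$, where $\tau=Q_{12}/Q_{11}=-V_{12}/V_{22}$.

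Put $w=V_{11}-V_{12}^2/V_{22}$, so that $Q_{11}=2\pi/(w\Delta)$. In the variables $(w,\tau,V_{22})$, the density of $V$ is proportional to

$$
w\,e^{-w/2}\;V_{22}^2\,e^{-V_{22}(1+\tau^2)/2}.
$$

Hence $Q_{11}$ is independent of $\tau$ and has mean $\pi/\Delta$. The density of $\tau$ is $(8/3\pi)(1+\tau^2)^{-3}$, with characteristic function $e^{-s}(1+s+s^2/3)$ for $s\ge0$.

Since $\mathbf e\cdot\mathbf n$ is uniform on $[-1,1]$, the delta function contributes a factor $1/2$ for every $\phi$. Using $|x|=(2/\pi)\int_0^\infty ds\,(1-\cos sx)/s^2$, we obtain

$$
\nu=\frac\pi2\big\langle|\xi\sin\phi+\mu\tau|\big\rangle
=\int_0^\infty\frac{ds}{s^2}\left[1-J_0(\xi s)\,e^{-\mu s}\Big(1+\mu s+\frac{\mu^2s^2}3\Big)\right]. \tag{19}
$$

Let $I$ be this integral without the term $\mu^2s^2/3$, and treat $\xi$ and $\mu$ as independent. Then $I=\xi$ at $\mu=0$, and

$$
\partial_\mu I=\mu\int_0^\infty ds\,J_0(\xi s)e^{-\mu s}=\frac{\mu}{\sqrt{\xi^2+\mu^2}} .
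$$

Thus $I=\sqrt{\xi^2+\mu^2}=1$. The remaining term contributes $-\mu^2/3$, which proves Eq. (17).

Equation (17) holds for any correlator, including that of Ref. [11]. Whatever the background, the deficit $1-\nu$ is at most $(1-\rho^2)/3$. Near $|\rho|=1$ it vanishes linearly in $1-|\rho|$, whereas Eq. (3) vanishes only as a square root.

In the ensemble of Ref. [10], $Y$ is the projection of $J_0(k|\mathbf r-\mathbf r'|)/4$ on the lead modes. Including its Hilbert transform $X$ replaces $J_0$ by the Hankel function $H_0^{(1)}$. The stationary-phase evaluation of Ref. [10] then gives $\rho-i\eta\simeq e^{ikL}$, so that

$$
1-\nu\simeq\frac{\sin^2kL}{3(1+\sin^2kL)}. \tag{20}
$$

The average over a period is $(1-1/\sqrt2)/3\simeq0.098$. Even within that ensemble, the two-level value $1/3$ overstates the deficit by more than a factor of three.

For the actual billiard, the natural choice is $X+iY=K(E+i\lambda)$ with a fixed smoothing width $\lambda\gg\Delta$. Equations (5) and (6) then give $|\eta|\gtrsim\sqrt\ell$, and Eq. (17) tends to one, in agreement with Eq. (10).

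## VI. Conclusions

In a dot with facing leads, the direct FP amplitude dominates the transmission between resonances at large $kL$. Each isolated level then carries one phase lapse, the valley phase stays locked for a whole FP period, and almost all of the total width belongs to resonances of one parity. None of this requires chaos, Gaussian eigenfunctions or special energy intervals. When the background does not dominate, Eq. (17) gives the exact number of lapses within the GOE model.

These results have limits. They concern the single-channel model of Eqs. (1) and (2), and the asymptotic regime requires $kW^2/L\gg1$, which dots with narrow contacts may not reach. In that regime the zeros lie close to the peaks, as in a Fano profile, and not in the middle of the valleys.

We have also not determined the unweighted probability $\mathcal P(D_n<0)$ for the actual billiard. Equation (3) remains correct for the peak tops in the Gaussian model, and very narrow resonances may still be out of phase with their neighbors. What we have shown is that such resonances cost no lapses, leave the valley phase unchanged, and carry a vanishing share of the width. Their statistics, and the effect of misaligned leads, remain open.

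## Appendix: Proof of the bound (5)

We expand in the longitudinal modes of $R$, as in work on partially rectangular billiards [18]. The mismatch of a rectangle mode along the sides of $R$ is also the starting point of Ref. [19].

For a function $v$, write $\beta_a(v)=\int_0^Wdy\,\Phi(y)v(x_a,y)$. This functional is bounded on $H^1(R)$. All norms below are $L^2$ norms. Define

$$
u_a(x,y)=\Phi(y)\sum_m\frac{e_m(x_a)e_m(x)}{m^2-E}
$$

in $R$, and $u_a=0$ elsewhere.

Suppose that $v\in H^1(R)$ solves $(-\nabla^2-\pi^2/W^2-E)v=F$ in $R$, with vanishing normal derivative on both mouths. No condition is imposed at $y=0$ or $y=W$. We first show that

$$
\Big|\beta_a(v)-\int_Ru_aF\Big|\le C\ell^{-3/4}\Big(\|v\|+\frac{\|F\|}\ell\Big). \tag{A1}
$$

Expand $v=\sum_mv_m(y)e_m(x)$, and expand $F$ in the same way. The coefficients satisfy

$$
-v_m''-\frac{\pi^2}{W^2}v_m+(m^2-E)v_m=F_m . \tag{A2}
$$

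Multiply by $\Phi$ and integrate by parts twice. Since $\Phi$ vanishes at both ends and $\Phi'(W)=-\Phi'(0)$, this gives

$$
(m^2-E)\int_0^W\Phi v_m=\int_0^W\Phi F_m+\Phi'(0)\,[v_m(0)+v_m(W)].
$$

The function $x\mapsto\int dy\,\Phi v$ lies in $H^1(0,\pi)$, so its cosine series converges at the end points. Summing over $m$ therefore yields

$$
\beta_a(v)-\int_Ru_aF=\Phi'(0)\sum_me_m(x_a)\,\frac{v_m(0)+v_m(W)}{m^2-E}. \tag{A3}
$$

Put $\lambda_m=|m^2-E|\ge\ell\ge1$. Equation (A2) gives $\|v_m''\|\le C\lambda_m\|v_m\|+\|F_m\|$. On an interval of length $\delta$, the rescaled Sobolev inequality bounds the end values of a function $f$ by $C(\delta^{-1/2}\|f\|+\delta^{3/2}\|f''\|)$. We apply it at each end of $(0,W)$ with $\delta=W\lambda_m^{-1/2}$, and obtain

$$
|v_m(0)|+|v_m(W)|\le C\lambda_m^{1/4}\big(\|v_m\|+\|F_m\|/\ell\big).
$$

Insert this in Eq. (A3). The Cauchy–Schwarz inequality, Parseval's identity and the bound $\sum_m\lambda_m^{-3/2}\le C\ell^{-3/2}$ from Eq. (6) give Eq. (A1).

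Next let $G_b=\sum_n\gamma_n^b\psi_n/(E_n-E)$. This is the $H^1$ solution of the wave equation in the dot whose outward normal derivative is $\Phi$ on mouth $b$ and zero on the other mouth. We have $\beta_a(G_b)=K_{ab}$ and $\beta_a(u_b)=K^0_{ab}$.

Take any square-integrable $F$ on the dot and put $v=(H-E)^{-1}F$, so that $\|v\|\le\|F\|/d$. The eigenfunction expansion gives $\int G_bF=\beta_b(v)$. By Eq. (A1),

$$
\Big|\int(G_b-u_b)F\Big|\le C\ell^{-3/4}\Big(\frac1d+\frac1\ell\Big)\|F\|.
$$

Since $F$ is arbitrary, it follows that

$$
\|G_b-u_b\|\le C\ell^{-3/4}\Big(\frac1d+\frac1\ell\Big). \tag{A4}
$$

Inside $R$, the functions $G_b$ and $u_b$ solve the same equation and have the same normal derivatives on the mouths. Equation (A1) with $F=0$ thus applies to their difference:

$$
|K_{ab}-K^0_{ab}|=|\beta_a(G_b-u_b)|\le C\ell^{-3/4}\|G_b-u_b\|.
$$

Combining this with Eq. (A4) proves Eq. (5).
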